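\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\br}{\mathsf r}
\newcommand{\dist}{\operatorname{dist}}

\title{An Additive Penrose Inequality and a Generalised First Law for Axisymmetric Black Holes With Angular Momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Axisymmetric, maximal, asymptotically Euclidean initial data bounded by any number of stable minimal spheres are considered. A lapse adapted to the horizon is constructed, and an angular velocity of each component is defined from it through the momentum constraint. A generalised first law is then proven, with equality for the Kerr metric. It implies that the ADM mass of well separated spinning black holes is at least the sum of their Christodoulou masses less the Newtonian binding energy, up to an error of higher order. The coefficient of the binding energy is optimal. For a connected horizon, the first law strengthens the Penrose inequality with angular momentum by an explicit non-negative term, which vanishes only when the angular velocity has its Kerr value.
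\end{abstract}

\section{Introduction}

The Penrose inequality \cite{Pen} bounds the ADM mass $M$ from below in terms of the area of the horizon. Its time symmetric case was settled in \cite{HI,Bray}. For a black hole of areal radius $r$ and angular momentum $J$, the expected bound is the Christodoulou mass $(r^2/4+J^2/r^2)^{1/2}$ \cite{Chris}. In axisymmetry, partial results were obtained in \cite{Ang,KSW}. The sharp inequality for a connected horizon, with charge and without maximality, is proved in the recent preprint \cite{OAI}. For several black holes, the bound $M^2\ge|J|$ in terms of the total angular momentum was obtained in \cite{HKWX1,HKWX2}, following \cite{Dain,CLW}.

A bound in terms of total area and total angular momentum cannot be accurate for black holes that are far apart. Their masses should add, and opposite spins should not cancel. The sum of the masses is not a lower bound either, because the interaction energy is negative \cite{BL,Dain2,DWY}. An additive inequality,
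\begin{equation}\label{source}
M\ge c\sum_i r_i+\sum_i\Omega_iJ_i ,
\end{equation}
was put forward by Feng, Yan, Gao, Lau and Yau \cite{FYGLY} for vacuum quasi-stationary data with stable minimal boundary. Their angular velocity $\Omega$ is a potential for the momentum constraint. Their constant $c$ is the infimum of a spinor norm, for which no lower bound is given. They also ask for an estimate of $\Omega$ in terms of the areal radius.

The present work gives a first law of this kind which is sharp for the Kerr metric. Let $M_i$ be the Christodoulou masses of the components, $d_{ik}$ their separations in Weyl coordinates, and $\epsilon=\sum_{i<k}(M_i+M_k)/d_{ik}$. One consequence is that, for $\epsilon$ below a universal threshold,
\[
M\ge\sum_iM_i-(1+C\epsilon)\sum_{i<k}\frac{M_iM_k}{d_{ik}},
\]
with a universal constant $C$. The spins may have either sign and may be extremal, and the data need not be close to the Kerr metric anywhere. A second consequence concerns a connected horizon. If $\bar\Omega$ is the angular velocity of the Kerr black hole with the same area and angular momentum, then
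\[
M\ge M_1+\tfrac12\bar\Omega J\,\big(x+3x^{-1/3}-4\big),\qquad x=\Omega/\bar\Omega .
\]
The last term is non-negative. This improves the maximal uncharged case of \cite{OAI}, and it bounds $\Omega$ from both sides. We also obtain an inequality of the form (\ref{source}) with explicit coefficients at all separations.

Several ingredients come from earlier work. The mass formula relative to a static solution is due to \cite{CN,KSW}, and a version for stationary solutions with several rods is in \cite{HKWX3}. The convexity argument is that of \cite{SZ,KSW}. The cylinders attached to the horizon are modelled on the collars of \cite{MS}. For one component, the step from a lower bound on areas to a pointwise bound on the conformal factor is the conformal-cut lemma of \cite{OAI}, and extremal problems of this type go back to Beurling \cite{Beu}. We need that step for several components at once, with control of their separations, and we prove it in full. The other new points are the estimate of the interaction between spinning components and the terms involving $\Omega$.

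Section~\ref{sec:pre} fixes the setting. Section~\ref{sec:ang} constructs the lapse and defines the angular velocities. The inequalities are stated and proved in Section~\ref{sec:thm}, apart from two limiting arguments given in Section~\ref{sec:reg}. Section~\ref{sec:end} contains concluding remarks.

\section{Preliminaries and notation}\label{sec:pre}

The letter $C$ denotes universal constants. Constants $C'$ and $c'>0$ may depend on the data and on choices already made. In cylindrical coordinates $(\rho,z,\phi)$ on $\R^3$, the operators $\nabla$ and $\Delta$ are Euclidean, and $\Delta_2=\partial_\rho^2+\partial_z^2$.

\subsection{Axisymmetric initial data}

Let $N$ be $\R^3$ less $n\ge1$ open balls with disjoint closures, centred on the axis. Number the boundary spheres $S_1,\dots,S_n$ upwards. The data $(h_{ab},K_{ab})$ are smooth up to the boundary and invariant under the rotation field $\phi^a$. We assume that each $S_i$ is a stable minimal surface and that
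\begin{equation}\label{con}
R\ge K_{ab}K^{ab},\qquad D^a(K_{ab}\phi^b)=0 .
\end{equation}
Conditions (\ref{con}) hold for maximal data with non-negative energy density and no axial matter current. In particular they hold for the data of \cite{FYGLY}.

Put $X=\phi^a\phi_a$ and $\eta^a=X^{-1/2}\phi^a$. The orbit space $\Sigma$ carries the quotient metric $P$. Its boundary consists of axis segments $\Gamma_0,\dots,\Gamma_n$ and of arcs $\gamma_i$ that generate $S_i$ and join $\Gamma_{i-1}$ to $\Gamma_i$. Near infinity we assume that $K_{ab}$ is bounded and that there are Brill coordinates, in which
\begin{gather}
P=e^{2\alpha-2U}(d\rho^2+dz^2),\qquad X=\rho^2e^{-2U},\label{brill}\\
M=\frac1{8\pi}\lim_{L\to\infty}\oint_{|x|=L}\Big(\partial_{|x|}(2U-\alpha)+\frac{\alpha}{|x|}\Big),\label{adm}
\end{gather}
with $U,\alpha=O_2(|x|^{-s})$ for some $s\in(\frac12,1]$. Such coordinates exist under the usual asymptotic conditions with sufficiently many derivatives \cite{Chr}.

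Let $V_a$ be the projection of $K_{ab}\eta^b$ to $\Sigma$. By (\ref{con}) there is a twist potential $\omega$ with $d\omega=2X*V$. It is constant on each $\Gamma_k$. With a suitable orientation, it increases by $8J_i$ from $\Gamma_{i-1}$ to $\Gamma_i$, where $J_i=\frac1{8\pi}\int_{S_i}K_{ab}\phi^a\nu^b$.

Put $\tilde P=XP$. A surface of revolution has area $2\pi$ times the $\tilde P$-length of its generating curve. We define
\begin{equation}\label{area}
A_i=4\pi r_i^2=2\pi\dist_{\tilde P}(\Gamma_{i-1},\Gamma_i),\qquad M_i=\Big(\frac{r_i^2}4+\frac{J_i^2}{r_i^2}\Big)^{1/2}.
\end{equation}
Thus $A_i$ is the least area of a surface of revolution enclosing $S_i$ alone. If $\partial N$ is outer area-minimising, for instance outermost, then $A_i=|S_i|$. In that case, in vacuum, $A_i\ge8\pi|J_i|$ by \cite{DR}.

Let $\rho_*$ be the Weyl radius. It is the harmonic function on $(\Sigma,P)$ that vanishes on $\partial\Sigma$ and satisfies $\rho_*/\sqrt X\to1$ at infinity. For $i<k$ set
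\[
d_{ik}=d_{ki}=\sum_{l=i}^{k-1}\int_{\Gamma_l}\frac{\rho_*}{\sqrt X}\,ds,\qquad
\mathcal U=\sum_{i<k}\frac{M_iM_k}{d_{ik}},\qquad \epsilon=\sum_{i<k}\frac{M_i+M_k}{d_{ik}} .
\]
So $d_{ik}$ is the total length, in Weyl coordinates, of the axis between $S_i$ and $S_k$. For $n=1$ we have $\mathcal U=\epsilon=0$.

The Gaussian curvature $k$ of $P$ satisfies $R\le 2k-2X^{-1/2}\Delta_PX^{1/2}$. Also $R\ge2|V|^2$. Hence the Gaussian curvature $\tilde k$ of $\tilde P$ obeys
\begin{equation}\label{curv}
\tilde k\ge\tfrac14|d\Phi|^2_{\tilde P}.
\end{equation}
Here $\Phi=(X,\omega)$ is regarded as a map into the hyperbolic plane with metric $(dX^2+d\omega^2)/X^2$.

\subsection{Cylindrical ends and isothermal coordinates}

Let $v>0$ be the first eigenfunction of the stability operator of $S_i$. It is axisymmetric. Stability and the Gauss equation give $2k_{S_i}-2\Delta_{S_i}v/v\ge R$ on $S_i$. The left side is the scalar curvature of $S_i\times(-\infty,0]$ with the metric $h|_{S_i}+v^2dt^2$. Attach this cylinder to $N$ for each $i$, and extend $\omega$ independently of $t$. Then (\ref{curv}) holds on the cylinders.

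Denote the enlarged orbit space by $\hat\Sigma$, and prolong the $\Gamma_k$ accordingly. In the coordinates given by the normal geodesics from $\gamma_i$ with speed $v$, its metric is Lipschitz and piecewise smooth. The arc $\gamma_i$ is a $\tilde P$-geodesic from both sides. So the curvature has no singular part there, and (\ref{curv}) holds in the sense of distributions. Projecting each cylinder to its base does not increase $\tilde P$-lengths, so the distances in (\ref{area}) are unchanged.

The double of $\hat\Sigma$ across the axis is conformally a plane with $n$ punctures. Uniformisation gives a coordinate $\hat\zeta=\hat z+i\hat\rho$ identifying $\hat\Sigma$ with the closed upper half plane less real points $z_1<\dots<z_n$. We normalise it to agree with the Brill coordinate $z+i\rho$ up to $O(1/|x|)$ at infinity.

Since the metric is Lipschitz, $\hat\zeta$ is a $C^1$ diffeomorphism of class $W^{2,p}_{\rm loc}$ for every finite $p$ \cite{AIM}. Therefore (\ref{brill}) and (\ref{adm}) hold with functions $\hat U,\hat\alpha$ that are $H^1_{\rm loc}$ for $\hat\rho>0$. Away from the punctures they are bounded and continuous up to the axis. Regularity of the axis gives $\hat\alpha=0$ there. Write
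\[
\tilde P=e^{2\hat\beta}|d\hat\zeta|^2,\qquad \hat\beta=\hat\alpha-2\hat U+\log\hat\rho .
\]
Then (\ref{curv}) reads $-\Delta_2\hat\beta\ge\frac14|\nabla\Phi|^2$.

On a cylinder, $P=v^2(d\tilde s^2+dt^2)$ for a suitable parameter $\tilde s$ on $\gamma_i$. So $\hat\zeta-z_i$ is a holomorphic function, with a simple zero, of an exponential of $t+i\tilde s$. This gives
\begin{equation}\label{cyl}
e^{\hat\beta}\ge c'\hat\rho/|\hat\zeta-z_i|^2\quad\text{near }z_i .
\end{equation}
Finally, $\rho_*\le\hat\rho$ by the maximum principle, and $X^{-1/2}\hat\rho\,ds=d\hat z$ on the axis. Hence
\begin{equation}\label{sep}
|z_i-z_k|\ge d_{ik}.
\end{equation}

\subsection{Background on the Kerr metric}\label{sec:kerr}

Let $m\ge\sigma>0$, $j^2=m^2(m^2-\sigma^2)$ and $a=j/m$. In Boyer--Lindquist coordinates $(\br,\theta)$ put
\[
\Lambda=(\br-m)^2-\sigma^2,\qquad Q=\Lambda+\sigma^2\sin^2\theta,\qquad \Pi=(\br^2+a^2)^2-\Lambda a^2\sin^2\theta .
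\]
The Weyl coordinates are $\rho=\sqrt\Lambda\sin\theta$ and $z=(\br-m)\cos\theta$. The horizon is the rod $\rho=0$, $|z|\le\sigma$, and $d\rho^2+dz^2=Q(d\br^2/\Lambda+d\theta^2)$. The Kerr metric has
\begin{gather*}
X=\frac{\Pi\sin^2\theta}{\br^2+a^2\cos^2\theta},\qquad 1-e^{2U}=\frac{2m\br(\br^2+a^2)}{\Pi},\qquad e^{2\beta}=\frac{\Pi\sin^2\theta}{Q},\\
\omega=2j(3\cos\theta-\cos^3\theta)+\frac{2ja^2\cos\theta\sin^4\theta}{\br^2+a^2\cos^2\theta}.
\end{gather*}
On the rod, $e^\beta=2m(m+\sigma)/\sigma$. Put $Z=\nabla\omega/X$. The map $(X,\omega)$ is harmonic for $\rho>0$, that is, $\Delta\log X=-|Z|^2$ and $\operatorname{div}(X^{-2}\nabla\omega)=0$.

Both $\br$ and $\Pi^{1/4}$ are comparable to $m+|x|$. Moreover $Q\ge\Lambda$ and $Q\ge|x|^2\sin^2\theta$. Differentiation gives
\[
|\nabla\omega|\le Cm^2Q^{-1/2}\sin^3\theta,\qquad |\partial_\br e^{2U}|\le Cm/\br^2,\qquad |\partial_\theta e^{2U}|\le Cm^3\Lambda/\br^5 .
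\]
So, uniformly in $\sigma/m$,
\begin{equation}\label{kerr}
|Z|\le\frac{Cm^2}{|x|(m+|x|)^2},\qquad 0\le1-e^{2U}\le\frac{Cm}{|x|},\qquad|\nabla e^{2U}|\le\frac{Cm}{|x|^2}.
\end{equation}

A superscript $s$ denotes the Schwarzschild metric with the same rod. It has $X^s=(\br-m+\sigma)^2\sin^2\theta$ and $\alpha^s=\frac12\log(\Lambda/Q)\le0$, and $-\Delta_2\alpha^s=|\nabla U^s|^2$. The function $U^s$ is the Newtonian potential of the measure $\nu^s=\frac12dz$ on the rod. The difference $U-U^s$ is bounded and decays at infinity. It is therefore the Newtonian potential of $\nu^v=\frac1{8\pi}|Z|^2dx$. So $U$ is the potential of $\nu=\nu^s+\nu^v$, a positive measure of total mass $m$.

\section{Lapse and angular velocity of rotating black holes}\label{sec:ang}

\subsection{Adapted lapse}

A \emph{hull system} consists of disjoint continua $E_i$ in the $\hat\zeta$-plane, symmetric about the axis, each containing a disc about $z_i$. We require that a symmetric conformal map $\zeta=g(\hat\zeta)=\hat\zeta+O(1/\hat\zeta)$ send the complement of $\bigcup E_i$ onto the complement of $n$ disjoint closed real intervals $I_i$. These are the \emph{rods}. Write $f=g^{-1}$ and $\zeta=z+i\rho$. Let $\Gamma'_0,\dots,\Gamma_n'$ be the remaining intervals of the axis, so that $f(\Gamma_k')\subset\Gamma_k$.

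In the coordinate $\zeta$, equations (\ref{brill}) and (\ref{adm}) hold with
\[
U=\hat U-\log(\hat\rho/\rho),\qquad\alpha=\hat\alpha+\log(\rho|f'|/\hat\rho),\qquad\beta=\hat\beta+\log|f'| .
\]
We still have $\alpha=0$ on each $\Gamma_k'$, and
\begin{equation}\label{curv2}
-\Delta_2\beta\ge\tfrac14|\nabla\Phi|^2 .
\end{equation}

\begin{definition}
Let $\sigma_1,\dots,\sigma_n>0$ and $\kappa_i=\sigma_i/r_i^2$. A hull system is \emph{admissible} if, for each $i$,
\begin{enumerate}
\item $E_i$ lies in the disc $|\hat\zeta-z_i|\le5\sigma_i$, and $|I_i|\le2\sigma_i$;
\item $\liminf\beta\ge-\log\kappa_i$ at every interior point of $I_i$.
\end{enumerate}
If moreover $|I_i|=2\sigma_i$ for all $i$, we call $\varphi=\rho/\sqrt X$ a \emph{lapse adapted to} $(\sigma_i)$.
\end{definition}

Where $\partial E_i$ is smooth, $\varphi=0$ and $|D\varphi|=e^{-\beta}$ on it. So the surface gravity of an adapted lapse is at most $\kappa_i$, while its Komar flux is $\kappa_iA_i$. We do not assume that $\partial E_i$ is smooth.

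\begin{lemma}\label{hull}
Suppose that $E_i\subset\{|\hat\zeta-z_i|\le5\sigma_i\}$ for all $i$, and that $\delta_0=\sum_{i<k}(\sigma_i+\sigma_k)/|z_i-z_k|$ is at most $1/30$. Put $R_i=\max_{E_i}|\hat\zeta-z_i|$. Then
\[
\dist(I_i,I_l)\ge(1-22\delta_0)|z_i-z_l|,\qquad R_i\le2|I_i| .
\]
\end{lemma}

\begin{proof}
In the upper half plane outside the hulls, the maximum principle gives
\begin{equation}\label{mp}
0\le\hat\rho-\rho\le\hat\rho\sum_k\frac{R_k^2}{|\hat\zeta-z_k|^2}.
\end{equation}
Hence $1\ge g'\ge1-\sum_kR_k^2/|\hat z-z_k|^2$ on the axis. Integrate over the part of $[z_i,z_l]$ outside the discs of radii $5\sigma_k$. An index $i\le k\le l$ costs at most $20\sigma_k$, and these $\sigma_k$ sum to at most $\delta_0|z_i-z_l|$. The other indices together cost at most $50\delta_0^2|z_i-z_l|$. This proves the first estimate.

Let $g_i$ be the normalised map for the single hull $E_i$. Its rod has length four times the logarithmic capacity of $E_i$, which is at least $\operatorname{diam}E_i\ge R_i$. On the semicircle $|\hat\zeta-z_i|=2R_i$, (\ref{mp}) gives $\rho\ge\frac12\hat\rho\ge\frac12\operatorname{Im}g_i$. By the maximum principle, $\rho\ge\frac12\operatorname{Im}g_i$ inside the semicircle too. Thus $g\circ g_i^{-1}$, extended by reflection, maps that rod into $I_i$ with derivative at least $\frac12$.
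\end{proof}

Let $\lambda=\lambda(z)$ be the distance from $z$ to the nearest end point of a rod.

\begin{lemma}\label{low}
For an admissible system, $\beta\ge2\log\rho-C'$ on bounded sets. For $z\in I_i$ and $\rho\le\lambda/4$,
\begin{equation}\label{barrier}
\beta+\log\kappa_i\ge-C'(\rho/\lambda)(1+|\log\lambda|).
\end{equation}
The constants are uniform over systems whose hulls contain fixed discs about the $z_i$.
\end{lemma}

\begin{proof}
We have $\hat\beta\ge\log\hat\rho-C'\ge\log\rho-C'$. Koebe's distortion theorem gives $|f'|\ge c'\rho$. This proves the first bound.

By (\ref{curv2}), $\beta+\log\kappa_i$ is superharmonic. In the half disc of radius $\lambda/2$ about $z$, it therefore dominates the harmonic function with values $0$ on the diameter and $-2|\log\rho|-C'$ on the arc. The Poisson formula for the half disc gives (\ref{barrier}).
\end{proof}

\subsection{Existence}

We shall use the length--area lemma \cite[Proposition 2.2]{Pom} in the following form. About an end point of a rod there are arbitrarily small semicircles whose images under $f$ are arbitrarily short.

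\begin{proposition}\label{exist}
If $\delta_0\le1/30$, there is a lapse adapted to $(\sigma_i)$.
\end{proposition}

\begin{proof}
\emph{Step 1: a maximal system.} For small $s_0$, the discs $|\hat\zeta-z_i|\le s_0$ form an admissible system. Indeed, $\rho\le\hat\rho(1-s_0^2/|\hat\zeta-z_i|^2)$ by the maximum principle. So $|g'|\le2\hat\rho/s_0$ on the $i$th semicircle. It follows that $|I_i|\le4s_0$, and that $e^\beta\ge c'/s_0$ on $I_i$ by (\ref{cyl}).

Consider all admissible systems whose hulls contain these discs. The maps $f$ and $g$ form normal families. By Lemma~\ref{hull}, the rods neither collide nor shrink to points. By Carath\'eodory's kernel theorem and (\ref{barrier}), a limit of such systems is again one of them. So one of them maximises the coefficient of $1/\hat\zeta$ in the expansion of $g$.

Suppose that $|I_i|<2\sigma_i$ for this system and some $i$. Put $\psi=\beta+\log\kappa_i$, and fix a compact interval $I'$ in the interior of $I_i$.

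\emph{Step 2: enlarging a hull.} For $1<q\le2$ define $G$ by
\[
\frac{G-q}{G+q}=\Big(\frac{\zeta-1}{\zeta+1}\Big)^q .
\]
It maps the exterior of a symmetric circular lens onto the complement of $[-q,q]$. The lens has corners $\pm1$ and lies in the closed unit disc. We have $G=\zeta+(q^2-1)/(3\zeta)+\cdots$, and $0<G'\le1$ on the axis outside the lens. On the upper arc, writing $|\zeta-1|/|\zeta+1|=e^{2y}$,
\[
|G'|=\frac{|G^2-q^2|}{|\zeta^2-1|}\le q^2\frac{\cosh^2y}{\cosh^2qy}.
\]
Thus $|G'|\le q^2$ on the arc. Also $|G'|\le\frac12$ off a compact subarc $L_q$ of the open half plane, and $G'\to0$ at the corners. We claim that
\begin{equation}\label{nogrow}
\min_{z+sL_q}\psi<2\log q\quad\text{for all }z\in I',\ q\in(1,2]\text{ and all small }s .
\end{equation}

If not, compose $g$ with $\zeta\mapsto z+sG((\zeta-z)/s)$. This adds the image of a small lens to $E_i$ and replaces $\psi$ by $\psi-\log|G'|$. By (\ref{barrier}), $\psi\ge-\log2$ near the lens when $s$ is small. So condition 2 holds on the new arc and at its corners. It persists elsewhere because $G'\le1$.

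The rod $I_i$ grows by $O(s)$, and the other rods do not grow. Lemma~\ref{hull} gives $R_i\le4\sigma_i$, and the added set lies arbitrarily close to $E_i$ when $s$ is small. So condition 1 holds as well. The coefficient of $1/\hat\zeta$ has increased, which contradicts maximality. This proves (\ref{nogrow}).

\emph{Step 3: boundary values.} We have $\psi=\log\hat\rho+\log|f'|+O(1)$. By Harnack's inequality and Koebe's theorem, the oscillation of $\psi$ on $\{z+is\}\cup(z+sL_2)$ is uniformly bounded. So (\ref{nogrow}) with $q=2$ shows that $\psi$ is bounded above on a rectangle over $I'$. By (\ref{barrier}) it is bounded below there.

Choose $\rho_l\to0$ such that $\psi(\cdot+i\rho_l)$ converges weak-$*$ in $L^\infty(I')$ to some $\psi^*$. Then $\psi^*\ge0$. Apply the minimum principle to the part of the rectangle above height $\rho_l$, and let $l\to\infty$. It shows that $\psi$ dominates the Poisson integral of $\psi^*$, less a multiple of the harmonic measure of the other three sides.

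At an interior Lebesgue point $z$ of $\psi^*$, the non-tangential lower limit of $\psi$ is therefore at least $\psi^*(z)$. If $\psi^*(z)>0$, then (\ref{nogrow}) fails for $q$ close to $1$. Hence $\psi^*=0$. Since $\psi$ is bounded and $\psi\ge-o(1)$, we obtain $\psi(\cdot+i\rho_l)\to0$ in $L^1(I')$ and
\[
\int_{I'}e^{\beta(z+i\rho_l)}dz\to|I'|/\kappa_i .
\]

\emph{Step 4: a short curve.} Take semicircles about the two end points of $I_i$ with very short images. Their $\tilde P$-lengths are small, because $e^{\hat\beta}$ is bounded on those images. Choose $I'$ so that its interior contains the points where they meet $I_i$. Join the semicircles along the line $\rho=\rho_l$. This gives curves from $\Gamma_{i-1}$ to $\Gamma_i$ of $\tilde P$-length at most $|I_i|/\kappa_i+o(1)$. But $|I_i|/\kappa_i<2r_i^2=A_i/2\pi$, which contradicts (\ref{area}).
\end{proof}

\subsection{Angular velocity and the momentum constraint}

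Fix an adapted lapse, and rotate the half plane $\rho>0$ to obtain $\R^3$. The rotational energy of a twist potential $w$ is
\[
\mathcal T(w)=\frac1{32\pi}\int_{\R^3}\frac{|\nabla w|^2}{X^2}.
\]
For $w=\omega$ it equals $\frac1{8\pi}\int\varphi|V|^2dv_h$.

For $j\in\R^n$, let $\mathcal W(j)$ be the set of bounded axisymmetric $H^1_{\rm loc}$ functions $w$ on $\{\rho>0\}$ with the following properties. First, $\mathcal T(w)<\infty$. Second, $w$ equals a constant $c_k$ within some fixed distance of each $\Gamma_k'$, and $c_i-c_{i-1}=8j_i$. Put $T(j)=\inf_{\mathcal W(j)}\mathcal T$.

\begin{lemma}\label{quad}
$T$ is a non-negative quadratic form on $\R^n$, and $T(J)\le\mathcal T(\omega)$.
\end{lemma}

\begin{proof}
Suppose that $w$ is bounded and that, outside the hulls, it equals $c_k$ within a fixed $\hat\zeta$-distance of $\Gamma_k$. By the length--area lemma, $w=c_k$ on a small semicircle about each end point of $\Gamma_k'$. Setting $w=c_k$ inside these semicircles does not increase $\mathcal T$. If $\mathcal T(w)$ is finite, it produces an element of $\mathcal W(j)$.

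Apply this first to $\sum_ij_i\vartheta(\arg(\hat\zeta-z_i))$. Here $\vartheta$ is smooth, equal to $8$ near $0$ and to $0$ near $\pi$. The energy is finite because $\rho\le\hat\rho$. So $\mathcal W(j)$ is never empty. Then $T$ is the infimum of a non-negative quadratic form over the fibres of a linear surjection, and is itself quadratic.

Next apply it to $F(\omega)$. Here $F$ is bounded, has Lipschitz constant arbitrarily close to $1$, and equals $c_k$ near each axis value $c_k$ of $\omega$. This is allowed because $|d\omega|_P\le C'X$, and it gives the second claim.
\end{proof}

\begin{definition}
The angular velocity of the $i$th black hole with respect to $\varphi$ is $\Omega_i=\partial T/\partial j_i$ at $j=J$. Thus $T(J)=\frac12\sum_i\Omega_iJ_i$.
\end{definition}

This is a variational form of the definition in \cite{FYGLY}. The Euler--Lagrange equation of $\mathcal T$ says that $\rho X^{-2}*dw$ is the differential of a function $\Omega$. For $w=\omega$ this reads, up to orientation, $V_a=\frac12\varphi^{-1}X^{1/2}\partial_a\Omega$, which is the defining equation there. When $\Omega$ is regular up to the rods, the natural boundary condition makes it constant on each of them. An integration by parts then identifies the constants with the $\Omega_i$. The variational definition also applies when $V_a$ is not of this form.

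\section{Geometric inequality as a generalised first law}\label{sec:thm}

If $A_i>8\pi|J_i|$, the Kerr black hole with area $A_i$ and angular momentum $J_i$ has half rod length, surface gravity and angular velocity
\[
\bar\sigma_i=\sqrt{M_i^2-J_i^2/M_i^2},\qquad\bar\kappa_i=\bar\sigma_i/r_i^2,\qquad\bar\Omega_i=J_i/(r_i^2M_i).
\]
They satisfy $r_i^2=2M_i(M_i+\bar\sigma_i)$ and Smarr's formula $M_i=\bar\kappa_iA_i/4\pi+2\bar\Omega_iJ_i$.

In the following statements the data are as in Section~\ref{sec:pre}. The constants $\epsilon_0>0$ and $C$ are universal; in particular they do not depend on $n$.

\begin{theorem}\label{main}
Suppose that $A_i>8\pi|J_i|$ for all $i$ and that $\epsilon\le\epsilon_0$. Then there is a lapse adapted to $(\bar\sigma_i)$. For every such lapse and every $t\in[0,1]$,
\begin{equation}\label{first}
M\ge\sum_i\Big(\frac{\bar\kappa_iA_i}{4\pi}+2\sqrt t\,\bar\Omega_iJ_i+\frac{1-t^2}2\,\Omega_iJ_i\Big)-(1+C\epsilon)\,\mathcal U .
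\end{equation}
If $n=1$, this holds for all $t\ge0$.
\end{theorem}

\begin{corollary}\label{add}
Suppose that $A_i\ge8\pi|J_i|$ for all $i$. If $\epsilon\le\epsilon_0$, then
\begin{equation}\label{additive}
M\ge\sum_i\sqrt{\frac{A_i}{16\pi}+\frac{4\pi J_i^2}{A_i}}\;-\;(1+C\epsilon)\sum_{i<k}\frac{M_iM_k}{d_{ik}} .
\end{equation}
For every value of $\epsilon$, $M\ge(1+C\epsilon)^{-1}\sum_iM_i$.
\end{corollary}

\begin{corollary}\label{one}
Let $n=1$ and $A_1>8\pi|J_1|>0$. For every lapse adapted to $\bar\sigma_1$, the ratio $x=\Omega_1/\bar\Omega_1$ is positive and
\begin{equation}\label{deficit}
M\ge M_1+\tfrac12\bar\Omega_1J_1\big(x+3x^{-1/3}-4\big).
\end{equation}
\end{corollary}

\begin{theorem}\label{linear}
Without any condition on $\epsilon$ or on the $J_i$, there is an adapted lapse for which
\begin{equation}\label{lin}
M\ge\frac1{2(1+C\epsilon)}\sum_ir_i+\frac12\sum_i\Omega_iJ_i .
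\end{equation}
If $n=1$, every lapse adapted to $r_1/2$ gives $M\ge\frac12r_1+\frac12\Omega_1J_1$.
\end{theorem}

\noindent{\bf Remark I}: The Kerr metric gives equality in (\ref{first}) at $t=1$, and in (\ref{additive}) and (\ref{deficit}). Section~\ref{sec:opt} shows that the leading coefficient $1$ of the binding energy is optimal. It also shows that both coefficients $\frac12$ in Theorem~\ref{linear} are optimal for $n=1$.

\medskip\noindent{\bf Remark II}: By (\ref{deficit}), the ratio $\Omega_1/\bar\Omega_1$ lies between the positive roots of $x+3x^{-1/3}=4+2(M-M_1)/(\bar\Omega_1J_1)$. Both roots tend to $1$ as $M\to M_1$. For an adapted lapse, this is an estimate of the kind asked for in \cite{FYGLY}.

\medskip\noindent{\bf Remark III}: Since $M_i=r_i^2/4M_i+\bar\Omega_iJ_i$, Corollary~\ref{add} gives
\[
(1+C\epsilon)M\ge\sum_i\big(c_ir_i+\bar\Omega_iJ_i\big),\qquad c_i=\frac{r_i}{4M_i}\in\Big[\frac1{2\sqrt2},\frac12\Big].
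\]
This and (\ref{lin}) are our counterparts of (\ref{source}). The angular velocity in (\ref{source}) refers to a different lapse, and $r_i$ there is the areal radius of $S_i$ even if $S_i$ is not area-minimising. No result of \cite{FYGLY} is used here. Its proof takes $R=2k$ on a totally geodesic plane, whereas the Gauss equation also contains the term $2R_{ab}\eta^a\eta^b$.

\medskip
All four statements follow from one estimate.

\begin{proposition}\label{master}
Let $m_i\ge\sigma_i>0$ and $j_i^2=m_i^2(m_i^2-\sigma_i^2)$. Suppose that $\delta=\sum_{i<k}(m_i+m_k)/d_{ik}$ is at most $\epsilon_0$. Then a lapse adapted to $(\sigma_i)$ exists, and for every such lapse
\[
M\ge\sum_i\Big(m_i+\frac{\sigma_i}2\log\frac{r_i^2}{2m_i(m_i+\sigma_i)}\Big)+T(J)-T(j)-(1+C\delta)\sum_{i<k}\frac{m_im_k}{d_{ik}} .
\]
\end{proposition}

Existence follows from Proposition~\ref{exist}, since $\delta_0\le\delta$ by (\ref{sep}). The proof of the inequality has two parts, which deal with the ADM mass and with the rotation. Let $x_i$ be the centre of $I_i$. A subscript $i$ on a quantity of Section~\ref{sec:kerr} refers to the Kerr metric with parameters $(m_i,j_i)$ and rod $I_i$. For measures we write $\langle\mu,\nu\rangle=\iint d\mu(x)d\nu(y)/|x-y|$.

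\subsection{ADM mass}\label{sec:mass}

Put
\begin{gather*}
U_s=\sum_iU_i^s,\qquad X_s=\rho^2e^{-2U_s},\qquad\beta_s=\sum_i\alpha_i^s-2U_s+\log\rho,\\
u=U-U_s,\qquad b=\beta-\beta_s ,\qquad
\mathcal E(u,w)=\frac1{8\pi}\int_{\R^3}\Big(|\nabla u|^2+\frac{e^{4u}|\nabla w|^2}{4X_s^2}\Big).
\end{gather*}
The second term of $\mathcal E(u,w)$ is $\mathcal T(w)$. We shall show that
\begin{equation}\label{massf}
M\ge\sum_i\sigma_i\Big(1+\log\frac{r_i}{2\sigma_i}\Big)-\sum_{i<k}\langle\nu_i^s,\nu_k^s\rangle+\mathcal E(u,\omega).
\end{equation}

For $\rho>0$ we have $\Delta\log X_s=0$ and $-\Delta_2\beta_s=\frac14|\nabla\log X_s|^2-\sum_{i\ne k}\nabla U_i^s\cdot\nabla U_k^s$. Subtracting this from (\ref{curv2}) gives
\[
-\Delta_2b+\nabla\log X_s\cdot\nabla u\ \ge\ \Theta:=|\nabla u|^2+\frac{|\nabla\omega|^2}{4X^2}+\sum_{i\ne k}\nabla U_i^s\cdot\nabla U_k^s .
\]
Multiply by $(\rho-\rho_0)_+$ and integrate by parts over a large half disc $|\zeta|<L$. With $Y=\rho\,u\,\partial_\rho\log X_s$, the result is
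\begin{equation}\label{parts}
B_{L,\rho_0}-\int_{\rho=\rho_0}b\,dz-\int_{\rho>\rho_0}\frac{\rho_0}{\rho^2}\,Y\,d\rho\,dz\ \ge\ \int(\rho-\rho_0)_+\,\Theta\,d\rho\,dz .
\end{equation}
Here $B_{L,\rho_0}$ is the term on the outer arc. As $\rho_0\to0$ it tends to
\[
\int_{|\zeta|=L}\big(b\,\partial_n\rho-\rho\,\partial_nb+\rho u\,\partial_n\log X_s\big).
\]
Since $b=\alpha-\sum\alpha_i^s-2u$, (\ref{adm}) shows that this tends to $4(M-\sum\sigma_i)$ as $L\to\infty$.

The kernel $\rho_0/\rho^2$ has unit mass on $(\rho_0,\infty)$ and concentrates at $\rho=0$. On $\Gamma_k'$ we have $b=-2u$ and $Y=2u$, so the two contributions of the axis cancel. At interior points of $I_i$ we have $Y\to0$ and
\[
\liminf b\ge-\log(4\sigma_i\kappa_i)+2\sum_{k\ne i}U_k^s .
\]
Section~\ref{sec:bdy} justifies passing to the limit under the integrals in (\ref{parts}).

After division by $4$, the rods contribute $\sum_i\sigma_i\log(r_i/2\sigma_i)-2\sum_{i<k}\langle\nu_i^s,\nu_k^s\rangle$ to the lower bound for $M$. The cross terms in $\Theta$ are integrable on $\R^3$ and contribute $\sum_{i<k}\langle\nu_i^s,\nu_k^s\rangle$. The other terms of $\Theta$ pass to the limit by monotone convergence. This proves (\ref{massf}).

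For a single Kerr metric, (\ref{curv2}) is an equality, $b$ is bounded, and $\beta$ is constant on the rod. The same calculation is then an identity. It gives the energy $\mathcal E_i$ of $(U_i-U_i^s,\omega_i)$, relative to the single rod $I_i$, as
\begin{equation}\label{Ei}
\mathcal E_i=m_i-\sigma_i-\frac{\sigma_i}2\log\frac{2m_i(m_i+\sigma_i)}{4\sigma_i^2}.
\end{equation}

\subsection{Rotation and interaction}\label{sec:rot}

We compare the data with a superposition of Kerr metrics. Put
\[
u_0=\sum_i(U_i-U_i^s),\qquad w_0=\sum_i\omega_i,\qquad X_0=X_se^{-2u_0},\qquad H_i=\sum_{k\ne i}U_k\le0 .
\]
Then $\nabla w_0/X_0=\sum_ie^{2H_i}Z_i$. The map $\Phi_0=(X_0,w_0)$ is not harmonic when $n>1$. By the Kerr equations, its tension $\tau$ has the orthonormal components
\begin{align*}
\tau^1&=\Delta\log X_0+\frac{|\nabla w_0|^2}{X_0^2}=\Big|\sum_ie^{2H_i}Z_i\Big|^2-\sum_i|Z_i|^2,\\
\tau^2&=X_0\operatorname{div}(X_0^{-2}\nabla w_0)=2\sum_i\nabla e^{2H_i}\cdot Z_i .
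\end{align*}
We claim that every $w\in\mathcal W(j)$ satisfies
\begin{equation}\label{convex}
\mathcal E(u,w)\ge\mathcal E(u_0,w_0)-C\|\tau\|^2_{L^{6/5}(\R^3)} .
\end{equation}

Suppose provisionally that $(u-u_0,w-w_0)$ is bounded and has compact support in $\{\rho>0\}$. This assumption is removed in Section~\ref{sec:cut}. Put $\Phi_1=(X_se^{-2u},w)$ and $\mathsf d=\dist(\Phi_1,\Phi_0)$. Along the geodesic homotopy from $\Phi_0$ to $\Phi_1$, the first derivative of the harmonic map energy at $\Phi_0$ is at least $-2\int|\tau|\mathsf d$. The second derivative is everywhere at least $2\int|\nabla\mathsf d|^2$, because the target has negative curvature \cite{SZ}. Since $\log X_s$ is harmonic, we obtain
\[
32\pi\big(\mathcal E(u,w)-\mathcal E(u_0,w_0)\big)=\int\big(|\nabla\Phi_1|^2-|\nabla\Phi_0|^2\big)\ge\int\big(|\nabla\mathsf d|^2-2|\tau|\mathsf d\big).
\]
The inequalities of H\"older and Sobolev now give (\ref{convex}).

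Next we bound $\mathcal E(u_0,w_0)$. The cross terms in $\frac1{8\pi}\int|\nabla u_0|^2$ equal $\sum_{i<k}\langle\nu_i^v,\nu_k^v\rangle$. In the rotational term use $e^{4H_i}\ge1+4H_i$, together with $\frac1{8\pi}\int|Z_i|^2H_i=-\sum_{k\ne i}\langle\nu_i^v,\nu_k\rangle$. As $\nu_i=\nu_i^s+\nu_i^v$, the terms combine to give
\begin{equation}\label{newton}
\mathcal E(u_0,w_0)-\sum_{i<k}\langle\nu_i^s,\nu_k^s\rangle\ge\sum_i\mathcal E_i-\sum_{i<k}\langle\nu_i,\nu_k\rangle-C\sum_{i<k}\int|Z_i||Z_k| .
\end{equation}
So the Newtonian interaction of the full Kerr mass distributions appears, with coefficient one.

Three estimates remain. Fix $i\ne k$ and put
\[
D=|x_i-x_k|,\qquad y_i=|x-x_i|,\qquad\xi_i=\frac{m_i^2}{y_i(m_i+y_i)^2}.
\]
By Lemma~\ref{hull} and (\ref{sep}), $D\ge(1-22\delta)d_{ik}$. For small $\epsilon_0$ this gives $m_i+m_k\le D/8$. By (\ref{kerr}), $|Z_i|\le C\xi_i$. Note that $\xi_i\le m_i/y_i^2$. On the half space $y_i\le y_k$ we have $y_k\ge(D+y_i)/3$.

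\emph{The Newtonian term.} By (\ref{kerr}), $\int y_i\,d\nu_i\le Cm_i^2$. The part of $\nu_i$ in $\{y_i>D/4\}$ has density at most $Cm_i^4y_i^{-6}$, so its potential is everywhere at most $Cm_i^4/D^4$ in size. If $x$ and $x'$ lie within $D/4$ of $x_i$ and $x_k$ respectively, then
\[
\frac1{|x-x'|}\le\frac1D+\frac{2(|x-x_i|+|x'-x_k|)}{D^2}.
\]
Hence
\begin{equation}\label{e1}
\langle\nu_i,\nu_k\rangle\le\frac{m_im_k}D\Big(1+C\,\frac{m_i+m_k}D\Big).
\end{equation}

\emph{The spin--spin term.} On $y_i\le y_k$ we have $\xi_i\xi_k\le Cm_im_k^2\,y_i^{-2}(D+y_i)^{-3}$. The other half space is symmetric. So
\begin{equation}\label{e2}
\int|Z_i||Z_k|\le C\,\frac{m_im_k(m_i+m_k)}{D^2}.
\end{equation}

\emph{The tension.} We have $1-e^{4H_i}\le2\sum_{k\ne i}(1-e^{2U_k})$ and $|\nabla e^{2H_i}|\le\sum_{k\ne i}|\nabla e^{2U_k}|$. So (\ref{kerr}) gives
\[
|\tau|\le C\sum_{i\ne k}\tau_{ik},\qquad\tau_{ik}=\xi_i^2\frac{m_k}{y_k}+\xi_i\frac{m_k}{y_k^2}.
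\]
By scaling, $\|\xi_i^2\|_{6/5}=Cm_i^{1/2}$ and $\|\xi_i\|_{6/5}=Cm_i^{3/2}$. The $L^{6/5}$ norm of $\tau_{ik}$ on $y_i\le y_k$ is therefore at most $Cm_i^{1/2}m_k/D$. On $y_k\le y_i$ we have $\tau_{ik}\le Cm_i^2m_k\,y_k^{-2}(D+y_k)^{-3}$. Its norm there is at most $Cm_i^2m_kD^{-5/2}$, which obeys the same bound. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e3}
\|\tau\|_{6/5}^2\le C\Big(\sum_{i\ne k}\frac{m_i^{1/2}m_k}{d_{ik}}\Big)^2\le C\delta\sum_{i<k}\frac{m_im_k}{d_{ik}} .
\end{equation}

Lemma~\ref{quad} gives
\[
\mathcal E(u,\omega)\ge\frac1{8\pi}\int|\nabla u|^2+T(J)=\inf_{w\in\mathcal W(j)}\mathcal E(u,w)+T(J)-T(j).
\]
Insert this in (\ref{massf}) and use (\ref{Ei})--(\ref{e3}). This proves Proposition~\ref{master}.

\subsection{Completion of the proofs}\label{sec:done}

\emph{Theorem~\ref{main}.} Take $\sigma_i=\bar\sigma_i$ and $j=tJ$. For $t\le1$ we have $m_i\le M_i$, so $\delta\le\epsilon$. For $n=1$ we have $\delta=0$ for every $t$. Also $T(J)-T(tJ)=\frac12(1-t^2)\sum\Omega_iJ_i$.

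Drop the index $i$, and let $F$ be the summand in Proposition~\ref{master}, regarded as a function of $t$. Then $F(1)=M_i$. If $J=0$, then $F$ is constant and there is nothing more to prove. Otherwise put $\mathcal I=2m^2(m+\sigma)$. Differentiating $j^2=m^2(m^2-\sigma^2)$ gives
\begin{equation}\label{dF}
\frac{dF}{d(j^2)}=\frac1{2\mathcal I},\qquad\frac{d\log\mathcal I}{d\log t}=\frac{3m^2-m\sigma-2\sigma^2}{2m^2-\sigma^2}\le\frac32 .
\end{equation}
So $\sqrt t\,F'(t)=t^{3/2}J^2/\mathcal I$ is non-decreasing. It equals $\bar\Omega J$ at $t=1$. Integrating from $t=1$ in either direction,
\[
F(t)\ge F(1)+2(\sqrt t-1)\bar\Omega J=\frac{\bar\kappa A}{4\pi}+2\sqrt t\,\bar\Omega J .
\]
This proves (\ref{first}).

\medskip\emph{Corollary~\ref{one}.} Letting $t\to\infty$ in (\ref{first}) shows that $\Omega_1J_1>0$. Now take $t=x^{-2/3}$ and use Smarr's formula.

\medskip\emph{Corollary~\ref{add}.} Let $0<\mu\le1$ with $\mu\epsilon\le\epsilon_0$, and let $0<t<1$. Apply Proposition~\ref{master} to the Kerr metrics with areas $\mu^2A_i$ and angular momenta $\mu^2tJ_i$. The logarithms are non-negative, and $T(j)\le T(J)$. Letting $t\to1$ gives
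\[
M\ge\mu\sum_iM_i-(1+C\mu\epsilon)\mu^2\,\mathcal U .
\]
For $\mu=1$ this is (\ref{additive}).

We may assume that $C\epsilon_0\le1$. Since $\mathcal U\le\frac\epsilon4\sum M_i$, the right side is at least $\mu(1-\mu\epsilon)\sum M_i$. The choice $\mu=(1+\epsilon/\epsilon_0)^{-1}$ gives $\mu(1-\mu\epsilon)\ge(1+(2+1/\epsilon_0)\epsilon)^{-1}$. This proves the second claim.

\medskip\emph{Theorem~\ref{linear}.} Take the same $\mu$, and put $m_i=\sigma_i=\mu r_i/2$ and $j=0$. Then $\delta\le\mu\epsilon$. As above, Proposition~\ref{master} gives $M\ge\mu(1-\mu\epsilon)\sum r_i/2+T(J)$. For $n=1$ we have $\mu=1$. \qed

\subsection{Optimality}\label{sec:opt}

For the binding energy, take the Brill--Lindquist data \cite{BL}
\[
h=\Psi^4dx^2,\qquad K=0,\qquad\Psi=1+\frac1{2y_1}+\frac1{2y_2},
\]
where $y_1,y_2$ are the distances to two points of the axis a distance $D$ apart. Here $M=2$. For large $D$, the strictly stable Schwarzschild horizons perturb to stable minimal spheres near $y_i=\frac12$. Take these as the boundary.

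Put $a=1+1/(2D+2\sqrt D)$. For $y_1\le\sqrt D$ we have $\Psi\ge a+1/(2y_1)$. It follows that $\Psi^2y_1\ge2a$ everywhere. With $\theta$ the polar angle about the first point, a curve from $\Gamma_0$ to $\Gamma_1$ has $\tilde P$-length at least $\int\Psi^4y_1^2\sin\theta\,|d\theta|\ge8a^2$. Hence $M_1=M_2\ge a$. Also $M_i\to1$ as $D\to\infty$, because $A_i\le|S_i|$.

Lemma~\ref{hull}, applied to the cross sections of the two excised balls, gives $d_{12}\ge D-C$. So $\epsilon\to0$ and
\[
M_1+M_2-M\ge(1-o(1))\,M_1M_2/d_{12}.
\]
Thus $1+C\epsilon$ in (\ref{additive}) cannot be replaced by any constant less than $1$.

For Theorem~\ref{linear} with $n=1$, the Schwarzschild metric shows that the coefficient of $r$ is optimal. Now take Kerr data with fixed $r$ and $J\to0$, so that $M-r/2=J^2/r^3+O(J^4)$. Choose any lapses adapted to $\sigma=r/2$. For fixed $j\ne0$, Proposition~\ref{master} gives $M\ge F-\frac12(\Omega/J)j^2$. By (\ref{dF}), $F=r/2+j^2/r^3+o(j^2)$.

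Let $J\to0$ and then $j\to0$. This gives $\liminf\Omega/J\ge2/r^3$, and so $\limsup\,(M-r/2)/(\Omega J)\le\frac12$. The coefficient of $\Omega J$ therefore cannot be increased while that of $r$ stays at $\frac12$.

\section{Regularisation at the axis and at infinity}\label{sec:reg}

\subsection{The boundary terms}\label{sec:bdy}

To pass to the limit in (\ref{parts}), it is enough to show that on bounded sets
\begin{equation}\label{dom}
b\ge-C'(1+|\log\lambda|),\qquad|Y|\le C'(1+|\log\lambda|).
\end{equation}
The right sides are integrable in $z$. So Fatou's lemma applies to $b$, and dominated convergence applies to $Y$.

On bounded sets, $X$ is comparable to $\hat\rho^2$, and $\rho\le\hat\rho\le C'$. Also $\rho^2\le X_s\le C'$ and $\beta_s\le C'$. Thus $|u|\le C'(1+|\log\rho|)$, and $b\ge2\log\rho-C'$ by Lemma~\ref{low}. If $I_k=[z_k^-,z_k^+]$, then
\begin{equation}\label{rod}
2\rho\,\partial_\rho U_k^s=\frac{z-z_k^-}{|\zeta-z_k^-|}-\frac{z-z_k^+}{|\zeta-z_k^+|}.
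\end{equation}
Hence $\rho\,\partial_\rho\log X_s$ is bounded. These facts give (\ref{dom}) for $\rho\ge\lambda/4$.

Let $\rho\le\lambda/4$ and $z\in I_i$. The bound on $b$ follows from (\ref{barrier}). By (\ref{rod}), $|\rho\,\partial_\rho\log X_s|\le C'\rho^2/\lambda^2$. This gives the bound on $Y$ and shows that $Y\to0$ as $\rho\to0$.

Let $\rho\le\lambda/4$ and $z\in\Gamma_k'$. Then $f$ is univalent and bounded in the disc of radius $\lambda$ about $z$, and $f'(z)\ge1$. By Koebe's theorem, $c'\le|f'|\le C'/\lambda$ in the concentric disc of half the radius. So $\rho\le\hat\rho\le C'\rho/\lambda$. Hence $U$ and $\beta-\log\rho$ are $O(1+|\log\lambda|)$. The same holds for $U_s$, and $\alpha_i^s\le0$. This completes the proof of (\ref{dom}).

\subsection{The cut-off}\label{sec:cut}

We now prove (\ref{convex}) for every $w\in\mathcal W(j)$. Add a constant to $w$ so that it agrees with $w_0$ on each $\Gamma_k'$. By (\ref{massf}), $\mathcal E(u,w)$ is finite.

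Outside the neighbourhoods of the $\Gamma_k'$ on which $w$ is constant, we have $X_s\ge c'$. On that set $u$ is bounded below, since $X$ is locally bounded and $u\to0$ at infinity. In particular $\int|\nabla w|^2/X_s^2<\infty$. Moreover, truncating $u$ above and below at a sufficiently high level does not increase $\mathcal E(u,w)$. So we may assume that $u$ is bounded.

Near $\Gamma_k'$, each $\omega_i$ differs from its value on $\Gamma'_k$ by $O(\sin^4\theta_i)$. Also $X_s\ge X_i^s\ge4\sigma_i^2\sin^2\theta_i$. Since $w$ and $w_0$ are bounded and $X_s\ge\rho^2$, it follows that everywhere
\begin{equation}\label{ww}
|w-w_0|/X_s\le C'\min(1,\rho^{-2}).
\end{equation}

Replace $(u,w)$ by $(u_0,w_0)+\chi\,(u-u_0,w-w_0)$, with $\chi=\chi_1\chi_2$. Here $\chi_1$ equals $1$ for $|x|\le L$ and $0$ for $|x|\ge2L$, with $|\nabla\chi_1|\le C/L$. The function $\chi_2$ rises from $0$ to $1$, linearly in $\log\rho$, between $\rho=\rho_0^2$ and $\rho=\rho_0$. The new pair satisfies the provisional assumption of Section~\ref{sec:rot}.

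For fixed $L$ we have $\int_{|x|<2L}|\nabla\chi_2|^2\to0$ as $\rho_0\to0$. By (\ref{ww}) and the decay of $u$ and $u_0$,
\[
\int|\nabla\chi_1|^2\Big((u-u_0)^2+\frac{(w-w_0)^2}{X_s^2}\Big)\le C'\big(L^{1-2s}+L^{-1}\big)\to0 .
\]
The terms without a derivative of $\chi$ converge by dominated convergence. So the energy of the new pair tends to $\mathcal E(u,w)$ as $\rho_0\to0$ and then $L\to\infty$. This proves (\ref{convex}) in general.

\section{Concluding remarks}\label{sec:end}

In the axisymmetric maximal setting, the masses of well separated spinning black holes add, and the mass lost to binding is at most the Newtonian amount to leading order. For a single black hole, the excess of the ADM mass over the Christodoulou mass controls the angular velocity.

Some limitations should be stated. The constants $C$ and $\epsilon_0$ have not been computed. Optimality of the binding coefficient has been verified only with non-spinning examples. The adapted lapse is not claimed to be unique, and its support may enter the attached cylinders. The quantities in Corollary~\ref{add} depend on neither choice. We have not classified the cases of equality.

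Two extensions seem natural. The spin--spin interaction is of order $d_{ik}^{-3}$ and lies within our error term, so detecting it would need a finer measure of separation. It would also be of interest to include charge and to remove maximality, as is done for a connected horizon in \cite{OAI}.

\begin{thebibliography}{99}
\bibitem{Pen} R. Penrose, Naked singularities, Ann. New York Acad. Sci. 224 (1973) 125.
\bibitem{HI} G. Huisken and T. Ilmanen, The inverse mean curvature flow and the Riemannian Penrose inequality, J. Differential Geom. 59 (2001) 353.
\bibitem{Bray} H. Bray, Proof of the Riemannian Penrose inequality using the positive mass theorem, J. Differential Geom. 59 (2001) 177.
\bibitem{Chris} D. Christodoulou, Reversible and irreversible transformations in black-hole physics, Phys. Rev. Lett. 25 (1970) 1596.
\bibitem{Ang} P. Anglada, Penrose-like inequality with angular momentum for minimal surfaces, arXiv:1708.04646.
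\bibitem{KSW} M. Khuri, B. Sokolowsky and G. Weinstein, A Penrose-type inequality with angular momentum and charge for axisymmetric initial data, arXiv:1902.00501.
\bibitem{OAI} OpenAI, The Kerr--Newman Penrose inequality for axisymmetric electrovacuum exteriors, preprint, October 2026, github.com/openai/math.
\bibitem{HKWX1} Q. Han, M. Khuri, G. Weinstein and J. Xiong, The mass-angular momentum inequality for multiple black holes, arXiv:2501.15093.
\bibitem{HKWX2} Q. Han, M. Khuri, G. Weinstein and J. Xiong, Kerr black hole uniqueness, arXiv:2608.23325.
\bibitem{Dain} S. Dain, Proof of the angular momentum-mass inequality for axisymmetric black holes, J. Differential Geom. 79 (2008) 33.
\bibitem{CLW} P. T. Chru\'sciel, Y. Li and G. Weinstein, Mass and angular-momentum inequalities for axi-symmetric initial data sets II, arXiv:0712.4064.
\bibitem{BL} D. Brill and R. Lindquist, Interaction energy in geometrostatics, Phys. Rev. 131 (1963) 471.
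\bibitem{Dain2} S. Dain, Black hole interaction energy, arXiv:gr-qc/0207090.
\bibitem{DWY} S. Dain, G. Weinstein and S. Yamada, A counterexample to a Penrose inequality conjectured by Gibbons, arXiv:1012.4190.
\bibitem{FYGLY} X. Feng, R. Yan, S. Gao, Y.-K. Lau and S.-T. Yau, Geometric inequality for axisymmetric black holes with angular momentum, arXiv:2312.10590.
\bibitem{CN} P. T. Chru\'sciel and L. Nguyen, A lower bound for the mass of axisymmetric connected black hole data sets, arXiv:1102.1175.
\bibitem{HKWX3} Q. Han, M. Khuri, G. Weinstein and J. Xiong, First law of thermodynamics for interacting charged black holes and applications, arXiv:2611.02663.
\bibitem{SZ} R. Schoen and X. Zhou, Convexity of reduced energy and mass angular momentum inequalities, Ann. Henri Poincar\'e 14 (2013) 1747.
\bibitem{MS} C. Mantoulidis and R. Schoen, On the Bartnik mass of apparent horizons, Class. Quantum Grav. 32 (2015) 205002.
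\bibitem{Beu} A. Beurling, An extension of the Riemann mapping theorem, Acta Math. 90 (1953) 117.
\bibitem{Chr} P. T. Chru\'sciel, Mass and angular-momentum inequalities for axi-symmetric initial data sets I, Ann. Phys. 323 (2008) 2566.
\bibitem{DR} S. Dain and M. Reiris, Area--angular momentum inequality for axisymmetric black holes, arXiv:1102.5215.
\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, 2009.
\bibitem{Pom} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.
\end{thebibliography}

\end{document}
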